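\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{shiftassumption}{Shift Assumption}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Asymptotically optimal oscillators]{Asymptotically optimal quantum oscillators and lattice simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anharmonic oscillator, harmonic oscillator, deformed lattice, spectral optimization, P\'olya inequality.}
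\subjclass[2020]{Primary 35P15. Secondary 11P21, 81Q20}

\begin{abstract}
Stretch the potential $|x_1|^q+\dots+|x_d|^q$ along the axes, preserving volume, so as to minimize the $n$-th Schr\"odinger eigenvalue. Laugesen and Liu conjectured for $d=2$ and $2<q<\infty$ that the optimal potential becomes balanced as $n\to\infty$, and they asked what happens when $q=2$.

We show the conjecture fails in the plane for every such $q$: the optimal potential degenerates, at a rate that we determine. Nevertheless, for each such $q$ its conclusion holds in all sufficiently high dimensions, where a P\'olya inequality is valid for every eigenvalue.

The harmonic oscillator has no limiting shape in any dimension $d\geq2$. In the plane, every frequency ratio is a limit of optimal ones. In dimension three and higher there are only finitely many limits, and the same is true for simplices that enclose the most lattice points. For right triangles we prove the conjectured clustering: the limiting slopes are rational, and they form a set of Minkowski dimension exactly $3/4$.
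\end{abstract}

\maketitle

\section{\bf Introduction}

Does the most symmetrical member of a family of operators minimize the high eigenvalues, asymptotically? For Dirichlet rectangles of given area it does, by a theorem of Antunes and Freitas \cite{AF}. Laugesen and Liu \cite[Section~10]{LLshift} raised the question for the potentials $|sx|^q+|s^{-1}y|^q$, which run from the harmonic oscillator at $q=2$ to the rectangle at $q=\infty$. They conjectured that the optimal $s$ tends to $1$ whenever $2<q<\infty$. For $q=2$ they observed numerically that the optimal values cluster at many heights, and left the explanation open. We settle both problems, and find that the answers change with the dimension:

\begin{center}\smallskip
\begin{tabular}{l|l|l}
 & $d=2$ & higher dimensions \\ \hline
$2<q<\infty$ & optimizers degenerate & they become balanced ($d\geq d_0(q)$) \\
$q=2$ & every shape is a limit & finitely many limits ($d\geq3$)
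\end{tabular}\smallskip
\end{center}

The case $q=2$ concerns shifted lattice points in a simplex, and the method applies to unshifted points too. For right triangles, Laugesen and Liu \cite[Section~9]{LLstretch} proposed that the optimal shapes cluster at a countable set. Marshall and Steinerberger \cite{MS} proved the limit set is infinite. They also studied the slopes that beat every \emph{fixed} competitor infinitely often, and showed that these lie in $[1/3,3]$ and have Minkowski dimension at most $3/4$. The true maximizer moves with the area, and Theorem~\ref{th:triangle} controls it.

\begin{remark}
Convergence for rectangles comes from the perimeter term in Weyl's law. An oscillator has no such term. When $q>2$, the first effect that favors a balanced shape is smaller by a further order. It loses to the lattice fluctuations in the plane, and wins in high dimensions. When $q=2$, the decisive competitors are slightly detuned resonances. Detuning spreads each energy level according to a linear projection of a simplex. Such a projection must be symmetric when the simplex is a segment, but may be skew otherwise, and that is why the plane is exceptional.
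\end{remark}

We do not compute $d_0(q)$, and the anharmonic problem remains open for $3\leq d<d_0(q)$. Section~\ref{sec:future} discusses this gap and the related literature.

\section{\bf Results}

Let $d\geq2$. The volume-preserving stretch factors form the set
\[
\W=\{s\in(0,\infty)^d : s_1\cdots s_d=1\}.
\]
When $d=2$ we identify $(s,s^{-1})$ with the number $s$. For each counting function $N(r,s)$ below, $S(r)$ denotes the set of $s\in\W$ that maximize it. The \emph{limit set} $\Lambda$ consists of the limits in $\W$ of sequences $s\in S(r)$ with $r\to\infty$.

\subsection*{Anharmonic oscillators}
Write $E_1<E_2<\cdots$ for the eigenvalues of the operator $-\mathrm{d}^2/\mathrm{d}x^2+|x|^q$ on $\R$, and put
\[
p=\frac{2q}{q+2},\qquad A=\frac1\pi\int_{-1}^1\sqrt{1-|y|^q}\ud y,\qquad \nu_j=AE_j^{1/p}.
\]
Notice $1<p<2$ when $2<q<\infty$. By scaling and separation of variables, the number of eigenvalues of $-\Delta+\sum_i|s_ix_i|^q$ that do not exceed $(r/A)^p$ is
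\begin{equation}\label{eq:Nq}
N(r,s)=\#\Big\{n\in\N^d:\sum_i(s_i\nu_{n_i})^p\leq r^p\Big\}.
\end{equation}
The Weyl term is $V_dr^d$ for every $s$, where $V_d=\Gamma(1+1/p)^d/\Gamma(1+d/p)$.

\begin{theorem}[Optimal oscillators degenerate in the plane]\label{th:plane}
Let $d=2$ and $2<q<\infty$. The function
\[
R(\e)=\frac{\e}{V_2}\sum_j\big(1-(\e\nu_j)^p\big)_+^{1/p},\qquad \e>0,
\]
has maximum value $\rho>1$, attained on a compact set $\mathcal K\subset(0,\infty)$. As $r\to\infty$,
\[
\max_sN(r,s)=\rho V_2r^2+O(r),\qquad
\sup_{s\in S(r)}\dist\Big(\frac{\max(s,s^{-1})}{r},\mathcal K\Big)\to0.
\]
\end{theorem}

Thus the optimal stretch factors have order $r$ or $1/r$, and the conjecture in \cite{LLshift} is false for every $q$.

\begin{theorem}[Optimal oscillators are balanced in high dimensions]\label{th:high}
Let $2<q<\infty$ and $\beta=\min(1/4,p-1)$. A number $d_0(q)$ exists such that if $d\geq d_0(q)$ then the P\'olya inequality
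\[
N(r,s)<V_dr^d
\]
holds for all $r>0$ and $s\in\W$, and the maximizers satisfy
\[
s=(1,\dots,1)+O(r^{-\beta/2}),\qquad s\in S(r).
\]
Further, $\max_sN(r,s)=V_d(r^d-d\kappa_dr^{d-2})+O(r^{d-2-\beta})$, where $\kappa_d>0$ is defined in Proposition~\ref{pr:twoterm}.
\end{theorem}

These theorems are proved in Sections~\ref{sec:pfplane} and~\ref{sec:pfhigh}.

\subsection*{Harmonic oscillators and simplices}
Given a shift $\sigma\in\R^d$, let
\begin{equation}\label{eq:Nsimplex}
N(r,s)=\#\{n\in\N^d: s\cdot(n+\sigma)\leq r\}.
\end{equation}
When $q=2$ one has $\nu_j=j-1/2$, and so the harmonic oscillator is the case where every $\sigma_i$ equals $-1/2$.

\begin{shiftassumption}
The numbers $a_i=\sigma_i+1/2$ are all positive, or are all zero.
\end{shiftassumption}

Put $\alpha=d(a_1\cdots a_d)^{1/d}$. The \emph{penalty} $P(s)=a\cdot s-\alpha$ has minimum value $0$ on $\W$. For a primitive vector $m\in\N^d$, meaning one whose entries have no common factor, let
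\[
h_m=(m_1\cdots m_d)^{-1/d},\qquad \theta_m(r)=r/h_m-m\cdot\sigma .
\]
We call the points $h_mm\in\W$ \emph{resonant}. Write $\psi(x)=1/2-\{x\}$ for the sawtooth function, and let $U$ be uniformly distributed on the simplex $\{U_i\geq0,\ \sum_iU_i=1\}$. For $c\in\R^d$ with $\sum_ic_i=0$, define
\[
\Phi(\theta,c)=\E\,\psi(\theta-c\cdot U),\qquad M(\theta)=\sup_c\Phi(\theta,c).
\]

\begin{theorem}[Maximal lattice count]\label{th:max}
Under the Shift Assumption,
\[
\max_sN(r,s)=\frac{(r-\alpha)^d}{d!}+\frac{r^{d-1}}{(d-1)!}\,G(r)+o(r^{d-1}),
\]
where $G(r)=\sup_m\big[h_mM(\theta_m(r))-P(h_mm)\big]$.
\end{theorem}

\begin{theorem}[Finitely many limiting shapes when $d\geq3$]\label{th:finite}
If $d\geq3$ and the Shift Assumption holds, then $\Lambda$ is a finite set of resonant points, and $\dist(s,\Lambda)=O(1/r)$ for $s\in S(r)$. For the harmonic oscillator, $\Lambda$ contains both $(1,\dots,1)$ and $2^{-1/d}(2,1,\dots,1)$.
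\end{theorem}

In particular, if some ratio $a_i/a_j$ is irrational then the balanced simplex, which minimizes $P$, is not even a limit point.

\begin{theorem}[Planar harmonic oscillator]\label{th:dense}
Let $d=2$ and $\sigma=(-1/2,-1/2)$.

(a) $\Lambda=(0,\infty)$. In particular, the optimal stretch factors are unbounded.

(b) For each $\delta>0$ there is a finite set of resonant points such that $S(r)$ lies within $O(1/r)$ of that set, for all large $r$ outside a set of upper density at most $\delta$.
\end{theorem}

Part (b) accounts for the clusters seen numerically in \cite{LLshift}, while part (a) says that new clusters keep appearing everywhere.

\begin{theorem}[Right triangles]\label{th:triangle}
Let $d=2$ and $\sigma=0$. Every point of $\Lambda$ has the form $\sqrt{k/l}$, where $k,l\in\N$ are coprime and
\begin{equation}\label{eq:kl}
\big|\sqrt k-\sqrt l\,\big|<1.
\end{equation}
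Conversely, if \eqref{eq:kl} holds and $kl$ is squarefree, then $\sqrt{k/l}\in S(r)$ for arbitrarily large $r$. Hence $\Lambda$ is countably infinite, with least element $1/\sqrt3$, greatest element $\sqrt3$, and sole accumulation point $1$. Its Minkowski dimension is $3/4$.
\end{theorem}

\begin{remark}
One may equally well minimize the $n$-th eigenvalue. If $s$ does so and $r$ corresponds to the minimal value, then $N(r,s)\geq n>\max N(r',\cdot)$ for all $r'<r$. The proofs that locate $S(r)$ in Theorems~\ref{th:plane}, \ref{th:high} and~\ref{th:finite} use only lower bounds on the count that are continuous in $r$, and so they apply to this $s$. In the other direction, when $n=\max N(r,\cdot)$ every minimizer of the $n$-th eigenvalue belongs to $S(r)$. The limit points constructed for Theorems~\ref{th:finite} and~\ref{th:dense}(a) attract all of $S(r)$ along a sequence, up to permutation of coordinates, and so they are limits of eigenvalue minimizers too.
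\end{remark}

\section{\bf Anharmonic oscillators --- counting function estimates}

Fix $2<q<\infty$ in this section and the next two. Constants may depend on $q$, and on $d$ unless we say otherwise. For $0<\e\leq1$ and $t=1+iy$, let
\[
L_\e(t)=\e\sum_j e^{-t(\e\nu_j)^p}.
\]
Formula \eqref{eq:nu} below is the classical second order Bohr--Sommerfeld rule. We give a proof because the potential is not smooth at the origin, and because the sign of $\kappa$ is essential.

\begin{lemma}[The deformed lattice]\label{le:nu}
A constant $\kappa>0$ exists such that
\begin{align}
\nu_j&=j-\tfrac12+\kappa j^{-1}+O(j^{-2}),\label{eq:nu}\\
L_\e(t)&=\Gamma(1+\tfrac1p)\,t^{-1/p}-\kappa\,\Gamma(1-\tfrac1p)\,\e^2t^{1/p}+O(|t|^3\e^{1+p}).\label{eq:major}
\end{align}
\end{lemma}

\begin{proof}
Step 1 --- Quantization. With $x=E^{1/q}z$ and $u=E^{1/p}$, the eigenvalue equation on $z>0$ becomes $w''=u^2(z^q-1)w$. Take the solution that decays at infinity. For $0\leq z<1$ put $\varphi=\int_z^1(1-v^q)^{1/2}\ud v$ and $W=(1-z^q)^{1/4}w$. Then
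\[
W_{\varphi\varphi}+(u^2+g)W=0,\qquad g=(1-z^q)^{-3/4}\big((1-z^q)^{-1/4}\big)_{zz}.
\]
Since $q>2$, the function $g$ has bounded variation on $0\leq z\leq1/2$. The Pr\"ufer angle, defined by $\tan\vartheta=-W_\varphi/(uW)$, satisfies $\vartheta_\varphi=u+u^{-1}g\cos^2\vartheta$.

The expansion at a simple turning point \cite[Chapter~11, Theorem~7.1]{Olver} shows that near $z=1/2$, after normalization, $W$ and $-W_\varphi/u$ equal the cosine and sine of $u\varphi-\pi/4+b(\varphi)/u$, with errors $O(u^{-2})$. Here $b$ is independent of $u$. Now integrate the equation for $\vartheta$ from $z=1/2$ to $z=0$. Because $\cos2\vartheta=(\sin2\vartheta)_\varphi/(2u)+O(u^{-2})$, integration by parts gives $\int g\cos2\vartheta\ud\varphi=O(1/u)$. Thus for some constant $b_1$,
\[
\vartheta|_{z=0}=\frac\pi2Au-\frac\pi4+\frac{b_1}{u}+O(u^{-2}).
\]
At $z=0$ one has $W=w$ and $W_\varphi=-w'$. Eigenfunctions are even or odd, and so $E$ is an eigenvalue precisely when this angle is a multiple of $\pi/2$. Consecutive eigenvalues give consecutive multiples, by Sturm theory. Hence \eqref{eq:nu} holds for some real $\kappa$, except that an integer $j_0$ might have to be added on the right.

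\smallskip Step 2 --- Summation. We show \eqref{eq:nu} implies \eqref{eq:major}, for any positive sequence and any real $\kappa$. Write $\tau=t\e^p$ and $x_j=j-1/2$, so that
\begin{equation}\label{eq:nup}
\nu_j^p=x_j^p+p\kappa x_j^{p-2}+O(j^{p-3}).
\end{equation}
Let $f(x)=e^{-\tau x^p}$ and $f_1(x)=p\tau x^{p-2}f(x)$. Positive powers of $\e x$ are absorbed by $|f(x)|=e^{-(\e x)^p}$, and so
\[
e^{-\tau\nu_j^p}=f(x_j)-\kappa f_1(x_j)+O(|t|^2\e^pj^{p-3}),\qquad
|f'''(x)|+|f_1'(x)|\leq C|t|^3\e^px^{p-3}.
\]
These bounds are summable, or integrable on $[1,\infty)$, since $p<2$. The quantities $\sup_{[0,1]}|f-1|$, $|f'(1)|$, $|f_1(x_1)|$ and $\int_0^1|f_1|$ are all $O(|\tau|)$, since $p>1$. The Euler--Maclaurin formula therefore yields
\[
\sum_je^{-\tau\nu_j^p}=\int_0^\infty(f-\kappa f_1)\ud x+O(|t|^3\e^p).
\]
Evaluating the integral gives \eqref{eq:major}.

\smallskip Step 3 --- Showing $j_0=0$ and $\kappa>0$. Reindexing the sequence inserts or deletes $|j_0|$ terms, and so Step~2 gives
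\begin{equation}\label{eq:offset}
\sum_je^{-(\e\nu_j)^p}=\Gamma(1+\tfrac1p)\e^{-1}-j_0-\kappa\Gamma(1-\tfrac1p)\e+O(\e^p).
\end{equation}
The left side is the heat trace at time $(A\e)^p$. Let $B$ be a Brownian bridge on $[0,1]$ minus its time average, and let $\hbar=\sqrt2A\e$. By the Feynman--Kac formula, after a translation and a rescaling, the trace equals
\[
\frac{1}{\sqrt{2\pi}\,\hbar}\int_\R e^{-|z|^q}\,\E e^{-Y}\ud z,\qquad Y=\int_0^1|z+\hbar B(v)|^q\ud v-|z|^q.
\]
Convexity and Taylor's theorem give $0\leq Y\leq C\hbar^2\|B\|_\infty^2(|z|+\|B\|_\infty)^{q-2}$ for $\hbar\leq1$, and $Y/\hbar^2\to\frac12q(q-1)|z|^{q-2}\int B^2$. By dominated convergence the trace is $c_0\e^{-1}-c_1\e+o(\e)$ with $c_1>0$. Now compare with \eqref{eq:offset}.
\end{proof}

Next we need the derivative tests of Kusmin--Landau and van der Corput (see \cite[Chapter~2]{GK} and \cite[Theorems~5.9 and~5.11]{Titchmarsh}). Suppose $\phi$ is real and $|\phi^{(k)}|\asymp\lambda$ on an interval of length at most $J$. Then the sum of $e^{i\phi(j)}$ over the interval is bounded by a constant times
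\begin{equation}\label{eq:vdc}
\lambda^{-1}\ \ (k=1),\qquad J\lambda^{1/2}+\lambda^{-1/2}\ \ (k=2),\qquad J\lambda^{1/6}+J^{1/2}\lambda^{-1/6}\ \ (k=3).
\end{equation}
For $k=1$ one assumes also that $\phi'$ is monotonic and $|\phi'|\leq\pi$.

\begin{lemma}[Cancellation]\label{le:minor}
If $1\leq|y|\leq\e^{-5/2}$ then $|L_\e(1+iy)|\leq C\xi^{1/100}$, where $\xi=\max(\e,1/|y|)$.
\end{lemma}

\begin{proof}
We may suppose $\xi$ is small, since $L_\e$ is bounded. The terms with $\e j\leq\xi^{1/100}$ are estimated trivially. Split the others into blocks $J\leq j<2J$, and on each block put $x=\e J$ and $T=|y|x^p$. From $x\geq\xi^{1/100}$ we find
\[
J\geq\e^{-99/100},\qquad \xi^{-98/100}\leq T\leq J^{5/2}x^{p-5/2}\leq J^{11/4}.
\]
By \eqref{eq:nup}, the phase $y(\e\nu_j)^p$ differs from $\phi(j)=y\e^p(x_j^p+p\kappa x_j^{p-2})$ by $O(T/J^3)=O(J^{-1/4})$. Because $1<p<2$, we have $|\phi^{(k)}|\asymp T/J^k$ for $k=1,2,3$. Apply \eqref{eq:vdc} with $k=1$ if $T\leq cJ$ for a small constant $c$, with $k=2$ if $cJ<T\leq J^{3/2}$, and with $k=3$ otherwise. Every partial sum of $e^{-iy(\e\nu_j)^p}$ over the block is then at most
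\[
CJ(T^{-1}+J^{-1/24})\leq CJ\xi^{1/100}.
\]
The weights $e^{-(\e\nu_j)^p}$ decrease, and so by partial summation the block contributes $O(xe^{-cx^p}\xi^{1/100})$ to $L_\e$. Sum over the dyadic values of $x$.
\end{proof}

For a vector $\e\in(0,\infty)^d$, define
\[
F_d(\e)=\frac{\e_1\cdots\e_d}{V_d}\,\#\Big\{n\in\N^d:\sum_i(\e_i\nu_{n_i})^p\leq1\Big\},
\]
so that $N(r,s)=V_dr^dF_d(s/r)$. The next estimate places no restriction on the ratios $\e_i/\e_j$.

\begin{proposition}[Two-term counting estimate]\label{pr:twoterm}
If $d\geq1000$ then
\[
F_d(\e)=1-\kappa_d|\e|^2+O(|\e|^{2+\beta})\qquad\text{as }\e\to0,
\]
where
\[
\kappa_d=\kappa\,\frac{\Gamma(1-1/p)\,\Gamma(1+d/p)}{\Gamma(1+1/p)\,\Gamma(1+(d-2)/p)}>0.
\]
\end{proposition}

\begin{proof}
Let $\mu=d/p$, $\e_*=\max_i\e_i$ and $\delta=\e_*^{9/4}$. The increasing function
\[
H(x)=\e_1\cdots\e_d\,\#\Big\{n:\sum_i(\e_i\nu_{n_i})^p\leq x\Big\}
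\]
has Laplace transform $t^{-1}\prod_iL_{\e_i}(t)$. Take a smooth probability density $\chi$ supported in $[-1,1]$, and write $\chi_\delta(x)=\chi(x/\delta)/\delta$ and $\widetilde\chi(w)=\int e^{-wx}\chi(x)\ud x$. Then
\[
H*\chi_\delta(x)=\frac1{2\pi}\int_\R e^{tx}\,\widetilde\chi(\delta t)\prod_iL_{\e_i}(t)\,\frac{\mathrm{d}y}{t},\qquad t=1+iy.
\]
We take $x=1\pm\delta$, since $H(1)$ lies between the two resulting values.

The range $|y|>\e_*^{-5/2}$ contributes $O(\e_*^3)$, by rapid decay of $\widetilde\chi$. The range $\e_*^{-1/4}<|y|\leq\e_*^{-5/2}$ contributes $O(\e_*^{d/400}|\log\e_*|)=O(\delta)$, by Lemma~\ref{le:minor}. In the remaining range, multiplying out \eqref{eq:major} gives
\[
\prod_iL_{\e_i}(t)=\Gamma(1+\tfrac1p)^dt^{-\mu}\Big(1-\kappa\frac{\Gamma(1-1/p)}{\Gamma(1+1/p)}|\e|^2t^{2/p}+O(|t|^4\e_*^{1+p})\Big).
\]
Because $\mu>500$, the error here contributes $O(\e_*^{1+p})$, and the integral of the two main terms may be extended to all $y$ at cost $O(\delta)$. By Laplace inversion, that integral is the convolution of $\chi_\delta$ with $V_d(x_+^\mu-\kappa_d|\e|^2x_+^{\mu-2/p})$. At $x=1\pm\delta$ it equals $V_d(1-\kappa_d|\e|^2)+O(\delta)$.
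\end{proof}

\section{\bf Proof of Theorem~\ref{th:plane}}\label{sec:pfplane}

Let $f(x)=(1-x^p)_+^{1/p}$, so that $V_2=\int_0^1f$. Formula \eqref{eq:nu} shows that $\nu_j\asymp j$ and $\#\{j:\nu_j\leq x\}=x+O(1)$. Suppose $s\geq1$, as we may by symmetry. The count \eqref{eq:Nq} has $O(r)$ nonempty columns, and the $j$-th contains $rsf(s\nu_j/r)+O(1)$ points. Hence
\[
N(r,s)=V_2r^2R(s/r)+O(r),
\]
uniformly for $s\geq1$. The function $R$ is continuous, vanishes for large $\e$, and tends to $1$ as $\e\to0$. All claims in the theorem will follow once we show $R(1/n)>1$ for some integer $n$.

Since $f$ is concave on $[0,1]$, the midpoint rule overestimates its integral on each cell. Keeping the excess from the last cell only, we get
\[
\sum_{j=1}^nf\Big(\frac{j-1/2}{n}\Big)-nV_2\geq\Big(\frac pn\Big)^{1/p}\Big(2^{-1/p}-\frac1{1+1/p}+o(1)\Big).
\]
The constant on the right is positive, because $2^\gamma<1+\gamma$ for $0<\gamma<1$. Next, $|f'(x)|\leq Cx^{p-1}(1-x)^{1/p-1}$ and $\nu_j=j-1/2+O(1/j)$. For large $n$, replacing $j-1/2$ by $\nu_j$ therefore changes the sum by at most
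\[
C\sum_{j=1}^n\frac1{jn}\Big(\frac jn\Big)^{p-1}\Big(\frac{n+1-j}{n}\Big)^{1/p-1}=O(1/n).
\]
This error is $o(n^{-1/p})$, and so $R(1/n)>1$ for all large $n$. \qed

\section{\bf Proof of Theorem~\ref{th:high}}\label{sec:pfhigh}

Proposition~\ref{pr:twoterm} governs $F_d$ near the origin. The task is to bound $F_d$ elsewhere.

\smallskip Step 1 --- One-dimensional inequalities. The sharp Lieb--Thirring inequality of order $2$ on the line \cite{LT,AL} bounds the sum of the squares of the negative eigenvalues by the corresponding phase space integral. For our potential it gives
\begin{equation}\label{eq:LT}
\e\sum_jH\big(x-(\e\nu_j)^p\big)\leq\int_0^\infty H(x-v^p)\ud v,\qquad x\in\R,\ \e>0,
\end{equation}
with $H(x)=x_+^2$. The inequality is strict when $0<x<(\e\nu_1)^p$. By superposition, \eqref{eq:LT} holds whenever $H(x)=\int(x-b)_+^2w(b)\ud b$ with $w\geq0$. It is strict for $H(x)=e^x$, and for $H(x)=x_+^\gamma$ when $\gamma>2$ and $x>0$.

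In particular the continuous function
\[
Z(\eta)=\frac{\eta}{\Gamma(1+1/p)}\sum_je^{-(\eta\nu_j)^p}
\]
is less than $1$ for $\eta>0$, and it tends to $0$ at infinity. Let $\mu=d/p$. Bounding the indicator function of $\{x\leq1\}$ by $e^{\mu(1-x)}$ shows
\begin{equation}\label{eq:chernoff}
F_d(\e)\leq\Gamma(1+\mu)e^\mu\mu^{-\mu}\prod_iZ(\mu^{1/p}\e_i)\leq C\sqrt d\,\prod_iZ(\mu^{1/p}\e_i),
\end{equation}
where $C$ is independent of $d$.

\smallskip Step 2 --- Using the finest directions. Constants in this step are independent of $d$. Put $k=1000$, suppose $d>k$, and order the coordinates so that $\e_1\leq\dots\leq\e_d$. The function $F_k$ is bounded, by \eqref{eq:chernoff}. Together with Proposition~\ref{pr:twoterm} this gives, for all $x>0$,
\[
x^{k/p}F_k\big(x^{-1/p}(\e_1,\dots,\e_k)\big)\leq H(x):=x^{k/p}\big(1-\kappa_kv^2+C_1v^{2+\beta}\big),\qquad v=\e_kx^{-1/p}.
\]
Set $H=0$ for $x\leq0$. One has $H'''(x)=x^{k/p-3}(b_0-b_1v^2+C_1b_2v^{2+\beta})$ with positive constants $b_i$. After enlarging $C_1$ this is nonnegative, and so \eqref{eq:LT} applies to $H$.

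In the count defining $F_d$, sum over the first $k$ indices and bound the result using $H$. Then apply \eqref{eq:LT} to the other $d-k$ indices, one at a time. The resulting integrals are
\[
\int_{(0,\infty)^{d-k}}\Big(1-\sum_iv_i^p\Big)_+^{k/p-\lambda}\ud v=\Gamma(1+\tfrac1p)^{d-k}\,\frac{\Gamma(1+k/p-\lambda)}{\Gamma(1+\mu-\lambda)},
\]
where $\lambda=0$, $2/p$ or $(2+\beta)/p$. Since $\Gamma(1+\mu)/\Gamma(1+\mu-\lambda)\asymp\mu^\lambda$, we obtain
\[
F_d(\e)\leq1-2c\eta^2+C\eta^{2+\beta},\qquad \eta=\mu^{1/p}\e_k,
\]
with $c>0$. Thus $\eta_0>0$ exists, independent of $d$, such that $F_d(\e)\leq1-c\eta^2$ whenever $\eta\leq\eta_0$.

\smallskip Step 3 --- The P\'olya inequality. If $\eta>\eta_0$ then \eqref{eq:chernoff} gives
\[
F_d(\e)\leq C\sqrt d\,\Big(\sup_{[\eta_0,\infty)}Z\Big)^{d-k}.
\]
Choose $d_0>k$ so that the right side is at most $1/2$ for all $d\geq d_0$, and fix such a dimension. Then $F_d<1$ everywhere, which is the first claim.

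\smallskip Step 4 --- Convergence. Let $s\in S(r)$ and $\e=s/r$. Comparison with $(1,\dots,1)$ gives
\begin{equation}\label{eq:compare}
F_d(\e)\geq1-d\kappa_dr^{-2}-Cr^{-2-\beta}.
\end{equation}
Hence $\e_k\to0$ as $r\to\infty$, by Steps~2 and~3. Repeat Step~2, but in the leading term of $H$ leave the sum over the last index untouched. The other terms contribute $o(1)$, and so with $\gamma=(d-1)/p$,
\[
F_d(\e)\leq\frac{\e_d\sum_j(1-(\e_d\nu_j)^p)_+^\gamma}{\int_0^1(1-v^p)^\gamma\ud v}+o(1).
\]
The quotient is continuous in $\e_d$, is less than $1$ by Step~1, and vanishes for large $\e_d$. So \eqref{eq:compare} forces $\e_d\to0$.

Proposition~\ref{pr:twoterm} now applies. With \eqref{eq:compare} it shows first that $s$ is bounded and then that $|s|^2\leq d+O(r^{-\beta})$. Finally, since $\sum_i\log s_i=0$,
\[
\sum_i(s_i-1)^2\leq\sum_i(s_i^2-1-2\log s_i)=|s|^2-d=O(r^{-\beta}).
\]
Substituting into Proposition~\ref{pr:twoterm} gives the maximal count. \qed

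\section{\bf Simplices --- counting function estimates}

From now on $N$ is the function \eqref{eq:Nsimplex}, and the Shift Assumption holds. Define the normalized excess
\[
X(r,s)=\frac{(d-1)!}{r^{d-1}}\Big(N(r,s)-\frac{(r-\alpha)^d}{d!}\Big).
\]

\begin{lemma}[Effect of detuning]\label{le:profile}\

(a) $|\Phi(\theta,c)|\leq C/|c|$. Hence $0\leq M\leq1/2$.

(b) If $d\geq3$ then $\inf_\theta M(\theta)>0$ and $M(1/2)\leq8^{-1/2}$.

(c) If $d=2$ then $|\Phi(\theta,(b,-b))|\leq1/(16|b|)$, and both $M(-\delta)$ and $M(1/2-\delta)$ are at most $2\delta$ when $0<\delta\leq1/4$.
\end{lemma}

\begin{proof}
(a) For $c\neq0$, the variable $c\cdot U$ has mean $0$ and variance $\varsigma^2=|c|^2/(d(d+1))$. Its density is log-concave, by Brunn's theorem. A log-concave density of variance $\varsigma^2$ is bounded by $1/\varsigma$, by \cite[Lemma~5.5]{LV}. The superlevel sets of the density are intervals, and the integral of $\psi$ over any interval has magnitude at most $1/8$. Thus $|\Phi|\leq1/(8\varsigma)$.

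(b) Since $|\psi(1/2-x)|\leq|x|$, we have $\Phi(1/2,c)\leq\min(\varsigma,1/(8\varsigma))\leq8^{-1/2}$.

For the lower bound take $c=(1,2,\dots,d-1,-d(d-1)/2)$. Let $B$ be the periodic $(d-1)$-fold antiderivative of $\psi$ with mean zero. The Hermite--Genocchi formula for divided differences says that
\[
b^{d-1}\Phi(\theta,bc)=(d-1)!\sum_i\frac{B(\theta-bc_i)}{\prod_{j\neq i}(c_j-c_i)},\qquad b>0.
\]
The right side is a continuous function of $b$ with period $1$ and mean zero. Because $d\geq3$, we have $|c_i|\geq2$ for $i\geq2$. Only the term $i=1$ contributes to the first Fourier coefficient, whose modulus is therefore a positive number $\zeta$ independent of $\theta$. A real periodic function of mean zero has maximum at least half its mean modulus. Hence $\Phi(\theta,bc)\geq2^{-d}\zeta$ for some $b\in[1,2]$.

(c) Take $b>0$, the case $b=0$ being immediate. Now $c\cdot U$ is uniform on $[-b,b]$, and so
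\[
\Phi=\frac{\Psi(\theta+b)-\Psi(\theta-b)}{2b},\qquad \Psi(x)=\tfrac12\{x\}(1-\{x\})\in[0,\tfrac18].
\]
This proves the first bound. The function $\Psi$ has Lipschitz constant $1/2$ and is symmetric about $0$ and about $1/2$. For $\theta=-\delta$ or $1/2-\delta$ the numerator is thus at most $\delta$, which handles $b\geq1/4$. For $b<1/4$ one finds $\Phi\leq0$ when $\theta=-\delta$, and $\Phi=\delta$ when $\theta=1/2-\delta$.
\end{proof}

\begin{lemma}[Upper bound on the counting function]\label{le:upper}
For all $r>0$ and $s\in\W$,
\[
N(r,s)\leq\frac1{d!}\Big(r-a\cdot s+\tfrac12\min_is_i\Big)_+^d.
\]
Hence if $r\to\infty$ and $s$ leaves every compact subset of $\W$, then $\limsup X(r,s)\leq0$, and $X(r,s)\to-\infty$ when the $a_i$ are positive.
\end{lemma}

\begin{proof}
Suppose $s_1$ is smallest. Put $r'=r-a\cdot s$ and $y_i=n_i-1/2$, so that we are counting points with $s\cdot y\leq r'$. Given $y_2,\dots,y_d$, the number of choices for $n_1$ is at most $(r'+s_1/2-\sum_{i\geq2}s_iy_i)_+/s_1$. This function is convex, and so it is bounded by its average over the unit cube centered at $(y_2,\dots,y_d)$. Summing over the cubes proves the inequality. If $s$ leaves every compact set then $\min s_i\to0$ and $\max s_i\to\infty$, which gives the other claims.
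\end{proof}

Given $m$ and $r$, each $s\in\W$ can be written uniquely as
\begin{equation}\label{eq:detune}
s_i=h_mm_i\exp(h_mc_i/r),\qquad \sum_ic_i=0.
\end{equation}
A sequence $(r,s)$ with $r\to\infty$ is \emph{locked to $m$} if $c$ stays bounded, that is, if $s=h_mm+O(1/r)$.

\begin{proposition}[Two-term counting estimate]\label{pr:simplex}\

(a) For fixed $m$, and uniformly for bounded $c$ in \eqref{eq:detune},
\[
X(r,s)=h_m\Phi(\theta_m(r),c)-P(h_mm)+O(1/r).
\]

(b) Suppose $r\to\infty$ and $s\to s^0\in\W$. If $s^0$ is not resonant, or if $r|s-s^0|\to\infty$, then $X(r,s)\to-P(s^0)$.
\end{proposition}

\begin{proof}
Step 1 --- Counting in columns. Keep the notation $r'=r-a\cdot s$. Let $T$ be the simplex of points $(y_2,\dots,y_d)$ with nonnegative coordinates for which
\[
y_1:=\Big(r'-\sum_{i\geq2}s_iy_i\Big)\Big/s_1\geq0 .
\]
Its volume is $|T|=s_1(r')^{d-1}/(d-1)!$. The column over a half-integer point of $T$ contains $y_1+\psi(y_1+1/2)$ lattice points. The midpoint rule integrates $(y_1)_+$ exactly, except on the $O(r^{d-2})$ cubes that meet the plane $y_1=0$. So, uniformly for $s$ in compact sets,
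\begin{equation}\label{eq:columns}
N(r,s)=\frac{(r')^d}{d!}+\sum\psi(y_1+\tfrac12)+O(r^{d-2}),
\end{equation}
where the sum is over the points $(n_2-1/2,\dots,n_d-1/2)\in T$.

\smallskip Step 2 --- Part (b). Fix an integer $j\neq0$. Either hypothesis implies that $r\max_i\dist(js_i/s_1,\Z)\to\infty$. Sum a geometric series in the direction $i$ that attains this maximum. The result is $\sum e^{2\pi\sqrt{-1}\,jy_1}=o(r^{d-1})$. By Weyl's criterion the numbers $y_1$ become equidistributed modulo $1$, and so the sum in \eqref{eq:columns} is $o(r^{d-1})$.

\smallskip Step 3 --- Part (a). Put $w=\sum_{i=1}^dm_i(y_i+1/2)$, so that
\[
y_1+\tfrac12=\Big(w-\sum_{i\geq2}m_in_i\Big)\Big/m_1 .
\]
In terms of the barycentric coordinates $U_i=s_iy_i/r'$ on $T$, equation \eqref{eq:detune} gives
\begin{equation}\label{eq:w}
w=\frac{r'}{h_m}\sum_iU_ie^{-h_mc_i/r}+\frac12\sum_im_i=\theta_m(r)-c\cdot U+O(|c|/r).
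\end{equation}
Thus $w$ is affine on $T$, with gradient $O(1/r)$.

Split the sum in \eqref{eq:columns} into residue classes of $(n_2,\dots,n_d)$ modulo $m_1$. On each class the summand is $\psi((w-j)/m_1)$ for a fixed $j$. This function is affine, with gradient $O(1/r)$, on each of boundedly many convex pieces of $T$. Its sum over the class therefore equals $m_1^{1-d}$ times its integral, up to $O(r^{d-2})$. All residues $j$ occur equally often, since $m$ is primitive, and $\sum_{j\bmod m_1}\psi((w-j)/m_1)=\psi(w)$. Hence the sum in \eqref{eq:columns} equals
\[
\frac{|T|}{m_1}\,\E\psi(w)+O(r^{d-2})=\frac{h_mr^{d-1}}{(d-1)!}\,\E\psi(w)+O(r^{d-2}).
\]
If $c=0$ we are done. Otherwise $c\cdot U$ has density at most $C/|c|$, and so the error term in \eqref{eq:w} carries $w$ across a jump of $\psi$ with probability $O(1/r)$. Thus $\E\psi(w)=\Phi(\theta_m(r),c)+O(1/r)$.
\end{proof}

\begin{corollary}[Positive excess forces locking]\label{co:lock}
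Let $\delta>0$. Every sequence with $r\to\infty$ and $X(r,s)\geq\delta$ has a subsequence locked to some $m$ with $h_m\geq2\delta$, along which
\begin{equation}\label{eq:locked}
X(r,s)\leq h_mM(\theta_m(r))-P(h_mm)+O(1/r).
\end{equation}
Consequently, for large $r$ the set $\{s:X(r,s)\geq\delta\}$ lies within $O(1/r)$ of the finite set $\{h_mm:h_m\geq2\delta\}$.
\end{corollary}

\begin{proof}
Lemma~\ref{le:upper} and Proposition~\ref{pr:simplex}(b) rule out the alternatives to locking. Proposition~\ref{pr:simplex}(a) gives \eqref{eq:locked}, and then $h_m\geq2\delta$ because $M\leq1/2$. The last statement follows by contradiction.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:max} and Theorem~\ref{th:finite}}

\subsection*{Proof of Theorem~\ref{th:max}}
Resonant points are dense in $\W$ and $M\geq0$, so that $G\geq0$. Corollary~\ref{co:lock} then shows $\max_sX\leq G+o(1)$.

For the reverse inequality fix $\delta>0$. Take the finitely many $m$ with $h_m\geq\delta$, together with one $m$ whose penalty is below $\delta$. For every $r$, this finite set attains the supremum defining $G(r)$ to within $2\delta$. By Lemma~\ref{le:profile}(a), a fixed bounded set of vectors $c$ attains $M(\theta)$ to within $\delta$, for every $\theta$. Proposition~\ref{pr:simplex}(a) now gives $\max_sX\geq G-3\delta-o(1)$. \qed

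\subsection*{Proof of Theorem~\ref{th:finite}}
Let $M_0=\inf M$, which is positive by Lemma~\ref{le:profile}(b). Let $s^*$ minimize $P$. For large $Q$, round the coordinates of $Qs^*$ to integers, and divide by their common factor to get a primitive vector $m$. Then $h_m\geq1/(2Q)$ and $h_mm=s^*+O(1/Q)$. Since $P$ is smooth with minimum $0$ at $s^*$, the penalty is $O(Q^{-2})$. Fix $Q$ so large that $h_mM_0>P(h_mm)$.

Then $\inf G>0$. By Theorem~\ref{th:max}, the maximal excess is bounded below by a positive constant for large $r$. Corollary~\ref{co:lock} proves the first claim.

For the harmonic oscillator, $P=0$. If $r+d/2\in\Z$ then $(1,\dots,1)$ has excess $1/2+o(1)$, while $h_m/2\leq2^{-1/d}/2$ for all other $m$. Hence the maximizers lock to $(1,\dots,1)$.

Next let $r\to\infty$ with $r+d/2\in\Z+1/2$. Since $2^{1/d}$ is irrational, we can arrange also that $\{\theta_m(r)\}\to0$ for $m=(2,1,\dots,1)$. The corresponding resonant point has excess $2^{-1/d}/2+o(1)$. A sequence locked to $(1,\dots,1)$ has excess at most $8^{-1/2}+o(1)$, by Lemma~\ref{le:profile}(b). One locked to a vector with $m_1\cdots m_d\geq3$ has excess at most $3^{-1/d}/2+o(1)$. Both bounds are smaller, and so the maximizers approach the permutations of $2^{-1/d}(2,1,\dots,1)$. All permutations belong to $\Lambda$, by symmetry. \qed

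\section{\bf Proof of Theorem~\ref{th:dense} and Theorem~\ref{th:triangle}}

Here $d=2$, and $\sigma$ is either $(0,0)$ or $(-1/2,-1/2)$. For $m=(k,l)$ the resonant point is $\sqrt{k/l}$, and $h_m=1/\sqrt{kl}$. Put
\[
g_m=h_m/2-P(h_mm).
\]
The \emph{class} of $m$ is the squarefree part of $kl$. Different resonances can tie to first order, and so we need more exact counts.

\begin{lemma}[Rational slopes]\label{le:rational}
If $k,l$ are coprime and $K\in\N$, then
\[
\#\{n\in\N^2:kn_1+ln_2\leq K\}=\frac{K(K-k-l+1)}{2kl}+O(k+l),
\]
with an absolute constant. The error vanishes when $kl$ divides $K$.
\end{lemma}

\begin{proof}
The count is the sum of $\lfloor(K-kn_1)/l\rfloor$ over $1\leq n_1\leq K/k$. Without the floor, the sum is $K^2/(2kl)-K/(2l)+O(k/l)$. The fractional parts have period $l$ and mean $(l-1)/(2l)$, so they total $K(l-1)/(2kl)+O(l)$. Both errors vanish if $kl$ divides $K$.
\end{proof}

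The idea of using Kronecker's theorem to suppress rival slopes is taken from Marshall and Steinerberger \cite{MS}. Lemma~\ref{le:profile}(c) allows us to suppress their detunings as well.

\begin{lemma}[Isolating one class]\label{le:isolate}
Let $m=(k,l)$ with $D=kl$ squarefree and $g_m>0$. In the oscillator case suppose $D$ is odd. Given $x_0,Q\in\N$, there is a sequence $r\to\infty$ with $r\sqrt D\in x_0+Q\Z$ that has the following property. Any choice of maximizers $s\in S(r)$ has a subsequence locked to some $m'$ of class $D$ with $g_{m'}\geq g_m$, and along that subsequence $h_{m'}m'\in S(r)$.
\end{lemma}

\begin{proof}
Square roots of distinct squarefree integers are linearly independent over the rationals \cite{Bes}. By Kronecker's theorem and a diagonal argument, choose the sequence so that $\{r\sqrt{D'}\}\to1$ for every squarefree $D'\neq D$. If $m'$ has class $D'$, then $\theta_{m'}(r)$ approaches $0$ or $1/2$ from below, modulo $1$. Thus $M(\theta_{m'}(r))\to0$ by Lemma~\ref{le:profile}(c).

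On the other hand $\theta_m(r)\in\Z$, and so maximizers have excess at least $g_m+o(1)$. By Corollary~\ref{co:lock}, a subsequence locks to some $m'$ of class $D$ with $g_{m'}\geq g_m$. We claim $\theta_{m'}(r)\in\Z$. This is clear when $\sigma=0$. For the oscillator, $g_{m'}\geq g_m$ forces $m_1'm_2'=D$, so both entries are odd and the claim follows.

Write $s$ in the form \eqref{eq:detune} relative to $m'$, with $c=(b,-b)$. If $|b|\geq1/2$ then $\Phi\leq1/8$, whereas $\Phi=1/2$ at $b=0$. By maximality, $|b|<1/2$ for large $r$. Every point $n$ counted by $s$ then satisfies
\[
m'\cdot n\leq\frac{r}{h_{m'}}e^{h_{m'}|b|/r}-m'\cdot\sigma\leq\theta_{m'}(r)+\tfrac12+O(1/r).
\]
By integrality $m'\cdot n\leq\theta_{m'}(r)$, which says that $n$ is counted by $h_{m'}m'$ as well. Hence $h_{m'}m'\in S(r)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:dense}}
(a) Let $k\neq l$ be odd primes. Apply Lemma~\ref{le:isolate} with $Q=D=kl$ and $x_0=(D-1)/2$. Up to order, the only possibilities for $m'$ are $(k,l)$ and $(D,1)$. Write $x=r\sqrt D$, so that $x+1/2=D(J+1/2)$ for some integer $J$. Lemma~\ref{le:rational}, with $K=x+(k+l)/2$, gives
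\[
N(r,\sqrt{k/l})=\frac{(x+1/2)^2}{2D}+O(k+l).
\]
Counting directly in columns gives
\[
N(r,\sqrt D)=\sum_{n\geq1}\big(x+\tfrac12-D(n-\tfrac12)\big)_+=\frac{DJ(J+1)}2=\frac{(x+1/2)^2}{2D}-\frac D8 .
\]
When both primes exceed an absolute constant, the second count is the smaller. The maximizers then approach $\{\sqrt{k/l},\sqrt{l/k}\}$, and both points lie in $\Lambda$ by symmetry. Ratios of large primes are dense in $(0,\infty)$ by the prime number theorem, and $\Lambda$ is closed.

(b) Consider $m=(k,1)$ as $k$ runs through the first $J$ primes. The phases $\theta_m(r)$ are jointly equidistributed modulo $1$ as $r$ increases. Outside a set of density $(3/4)^J$, one of them has fractional part at most $1/4$, and the corresponding resonant point has excess at least $h_m/4+o(1)$. Choose $J$ with $(3/4)^J\leq\delta$, and apply Corollary~\ref{co:lock}. \qed

\subsection*{Proof of Theorem~\ref{th:triangle}}
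Now $\alpha=1$ and $P(s)=(s+s^{-1})/2-1$. Hence
\begin{equation}\label{eq:g}
g_m=\frac{\eta_m}{2\sqrt{kl}},\qquad \eta_m=1-(\sqrt k-\sqrt l)^2=2\sqrt{kl}-(k+l-1),
\end{equation}
and condition \eqref{eq:kl} says that $g_m>0$.

\smallskip Step 1 --- A lower bound for every large $r$. We claim $r\max_sX(r,s)\to\infty$. On the interval $r^{2/5}\leq l\leq2r^{2/5}$, the function $l\mapsto r\sqrt{l^2+l}$ has second derivative of size $r^{-1/5}$. By \eqref{eq:vdc} and Weyl's criterion, its values at the integers become equidistributed modulo $1$. Choose $l$ for which the fractional part $\theta$ is at most $1/4$. Lemma~\ref{le:rational} gives
\[
N\big(r,\sqrt{(l+1)/l}\,\big)-\frac{(r-1)^2}2=\frac{r}{\sqrt{l^2+l}}\big(\sqrt{l^2+l}-l-\theta\big)+O(l).
\]
Since $\sqrt{l^2+l}-l\to1/2$, the right side is at least a positive multiple of $r^{3/5}$.

\smallskip Step 2 --- Necessity. By Step~1 and Lemma~\ref{le:upper}, the maximizers stay in a compact set. Consider a convergent sequence of them. If no subsequence is locked, then Proposition~\ref{pr:simplex}(b) shows the limit has zero penalty, and so equals $1$. If a subsequence is locked to $m$, then $X\leq g_m+O(1/r)$ by Proposition~\ref{pr:simplex}(a). Step~1 forces $g_m>0$.

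\smallskip Step 3 --- Sufficiency. Suppose $D=kl$ is squarefree and $g_m>0$. Only finitely many $m'=(k',l')$ have $g_{m'}\geq g_m$. Let $Q$ be a common multiple of their products $k'l'$, and apply Lemma~\ref{le:isolate} with $x_0=Q$. We obtain $m'$ with $k'l'=j^2D$ and $g_{m'}\geq g_m$ such that $\sqrt{k'/l'}\in S(r)$ along a sequence.

By \eqref{eq:g}, the difference $\eta_{m'}-j\eta_m$ is an integer. It is less than $1$, because $\eta_{m'}\leq1$ and $\eta_m>0$. Hence $\eta_{m'}\leq j\eta_m$, and so $g_{m'}=g_m$. Since $Q$ divides $r\sqrt D$, Lemma~\ref{le:rational} is exact for both slopes:
\[
N(r,\sqrt{k/l})=\frac{r^2}2-r(1-g_m)=N(r,\sqrt{k'/l'}).
\]
Thus $\sqrt{k/l}\in S(r)$.

\smallskip Step 4 --- Size of the limit set. Condition \eqref{eq:kl} implies $1/3\leq k/l\leq3$, and the pairs $(1,3)$ and $(3,1)$ qualify in Step~3. There are $O(Q^{3/2})$ pairs satisfying \eqref{eq:kl} with $l\leq Q$, and the others give points within $O(Q^{-1/2})$ of $1$. So $1$ is the only possible accumulation point, and $O(Q^{3/2})$ intervals of length $Q^{-2}$ cover $\Lambda$. The upper dimension is therefore at most $3/4$, as in \cite{MS}.

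For the lower bound, let $l$ be a prime in $[Q/2,Q]$ and take $l<k\leq l+\sqrt l$. Then $k$ and $l$ are coprime and \eqref{eq:kl} holds. The reciprocal squares of the primes sum to less than $1/2$, and there are $o(\sqrt l)$ primes below $\sqrt{2l}$. Hence at least $(1/2-o(1))\sqrt l$ of these integers $k$ are squarefree. By Step~3 we obtain at least $cQ^{3/2}/\log Q$ points of $\Lambda$. Their squares are distinct fractions with denominators at most $Q$, and so the points are separated by $cQ^{-2}$. The lower dimension is thus at least $3/4$. \qed

\section{\bf Future directions --- the critical dimension}\label{sec:future}

\subsection*{Literature on optimal stretching}
The rectangle theorem \cite{AF} was extended to boxes by van den Berg and Gittins \cite{BG} and by Gittins and Larson \cite{GL}. Versions for general curves and bodies are due to Laugesen and Liu \cite{LLstretch,LLshift}, Ariturk and Laugesen \cite{ArL}, and Marshall \cite{Marshall}. In each case convergence is driven by a boundary term of order $r^{d-1}$. Larson \cite{Larson} optimized Riesz means of planar harmonic oscillators, where averaging damps the resonances.

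Several of our tools have well known antecedents. Degeneration onto finitely many columns was found in \cite{LLshift} for ellipses with negative shifts. The failure of semiclassical bounds for Riesz means of order below $1$, which underlies Theorem~\ref{th:plane}, was discovered for the harmonic oscillator by Helffer and Robert \cite{HR}. Lemma~\ref{le:upper} is a variant of de la Bret\`eche's inequality \cite{dlB}, and Proposition~\ref{pr:twoterm} follows the Fourier method of Davenport and Heilbronn \cite{DH}.

\subsection*{Open problems}
What is the least dimension in which Theorem~\ref{th:high} holds? The number $1000$ was chosen to keep the estimates short, and $d_0(q)$ is larger still. Square root cancellation would give lattice fluctuations of size about $r^{(d-1)/2}$, to be compared with the balancing term $r^{d-2}$. This heuristic suggests convergence for $d\geq4$, with $d=3$ on the borderline.

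One would also like to list the finite set in Theorem~\ref{th:finite} for the three-dimensional harmonic oscillator, and to decide which pairs satisfying \eqref{eq:kl} give limit points when $kl$ is not squarefree. Finally, our results do not decide whether eigenvalue-minimizing domains of given area approach a disk.

\end{document}
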